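\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,array,enumitem}
\usepackage[a4paper,vmargin=2.2cm,hmargin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\pd{\partial}
\def\F{\mathcal F}
\def\Ex{\mathbb E}
\def\p{\mathbb P}
\def\d{\,\mathrm d}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\Q{\mathcal Q}
\def\TT{\mathcal T}
\def\EE{\mathcal E}
\def\ty{\mathfrak t}
\def\ii{\mathrm i}
\def\hh{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{goal}{Main Goal}
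\newtheorem{Assumption}{Hypothesis}
\newenvironment{Hypo}[1]{\renewcommand\theAssumption{#1}\Assumption}{\endAssumption}
\numberwithin{equation}{section}

\title{\bf Energy-conserving pseudo-differential noise prevents wave breaking in the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Camassa--Holm equation, on the line and on the torus, driven by a linear Stratonovich noise whose amplitude is a skew-adjoint Fourier multiplier. Such a noise leaves every Sobolev norm unchanged. We prove that it nevertheless prevents wave breaking whenever it is dispersive of order $\beta\ge1/2$: classical solutions are almost surely global, for data of any size and any non-zero noise intensity, without diffusion or damping. One Brownian motion suffices, and the endpoint includes the dispersion relation of gravity water waves. For $\beta>1/2$, Sobolev norms grow at most exponentially in mean square. In the opposite direction, if the order of the noise is below $3/16$, then wave breaking occurs with probability arbitrarily close to one.
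\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Camassa--Holm (CH) equation \cite{FF,CH}
\begin{equation}\label{CH}
\pd_tu+u\,\pd_xu+F(u)=0,\qquad F(u)\triangleq\pd_x(1-\pd_x^2)^{-1}\Big(u^2+\frac12(\pd_xu)^2\Big),
\end{equation}
describes long waves on shallow water. We pose it on $\K=\R$ or $\K=\T\triangleq\R/2\pi\Z$. Its classical solutions conserve the energy $\|u\|_{H^1}^2$ and therefore remain bounded. Their slope, however, can diverge in finite time, even for smooth data of arbitrarily small energy. This is called wave breaking. We refer to \cite{CE,McKean} for criteria and to \cite{KKY} for the shape of the singularity.

\subsection{Motivation and main goal}

Alonso-Or\'an, Pang and Tang \cite{APT} compared three mechanisms that might remove wave breaking, namely diffusion, damping and noise. They considered equations of the form
\begin{equation}\label{SCH}
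\mathrm du+\big\{\eps\Lambda^{2\theta}u+\lambda(t)u+u\,\pd_xu+F(u)\big\}\d t
=\sum_{k}\Q_ku\circ\mathrm dW_k+\sum_{k}h_k(t,u)\d\widetilde W_k,\qquad u(0)=u_0.
\end{equation}
Here $\Lambda\triangleq(-\pd_x^2)^{1/2}$, the $W_k$ and $\widetilde W_k$ are independent Brownian motions with respect to a filtration $(\F_t)$ satisfying the usual conditions, and the $\Q_k$ are pseudo-differential operators. They proved global regularity in two situations: when $\eps>0$, $\theta>1/2$ and the $h_k$ grow linearly, and when the $h_k$ grow sufficiently fast. In both, the term $\Q_ku\circ\mathrm dW_k$ is a perturbation which another mechanism has to dominate.

For the deterministic equation with fractional diffusion, Gui and Liu \cite{GL} obtained global solutions down to $\theta=1/4$. Non-explosion by superlinear noise was proved for CH-type equations in \cite{RT} and for the Euler equations in \cite{BMX,Bagnara}. All these mechanisms act on the amplitude of the solution, and they destroy the conservation of energy.

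For the linear Stratonovich noises used to model unresolved scales, the picture for \eqref{CH} has been negative. Waves still break under Lie transport noise \cite{CrisanHolm}, and the global theory of the inviscid equation with transport noise is a theory of weak solutions \cite{GHKP}. For other fluid models, suitably chosen strong noise of transport or pseudo-transport type delays or prevents blow-up with high probability \cite{FL,FGL,JR,Agresti}. Pseudo-differential noise was introduced in \cite{TW,Tang} and studied further in \cite{APT,KTW,AGMT}. It has remained unclear whether it can regularise \eqref{CH} by itself.

\begin{goal}
\textit{To decide whether a linear noise that conserves the energy can prevent wave breaking with no help from diffusion or damping.}
\end{goal}

We show that it can. The simplest instance of our result is
\begin{equation}\label{model}
\mathrm du+\{u\,\pd_xu+F(u)\}\d t=\kappa\,\pd_x(1-\pd_x^2)^{\frac{\beta-1}2}u\circ\mathrm dW,\qquad\kappa\ne0 .
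\end{equation}
Almost every trajectory of \eqref{model} conserves $\|u\|_{H^1}$. For $\beta=1$ the solution is a random translate of a solution to \eqref{CH}, and it breaks at the same time. For every other $\beta\ge1/2$, we prove that smooth solutions almost surely never break.

The closest earlier results concern equations with modulated dispersion. Following de Bouard and Debussche \cite{dBD}, Debussche and Tsutsumi \cite{DT} showed that white noise dispersion gives global solutions to the one-dimensional quintic Schr\"odinger equation. For KdV, Benjamin--Ono and related equations with irregularly modulated dispersion, see \cite{CGLLO,Robert,GLLO}. In these works the problem is semilinear, or the modulation makes it so, and it is solved by contraction. At low orders this route is not available for \eqref{model}; see Remark \ref{Rem:difficulty}.

\subsection{Summary of the results}

The following table gives an overview. Precise statements are in Section \ref{sec:statements}.

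\begin{center}
\begin{tabular}{>{\raggedright\arraybackslash}p{6.3cm}>{\raggedright\arraybackslash}p{9.2cm}}
\toprule
\textbf{Result on $\K$} & \textbf{Conditions}\\
\midrule
Almost sure global regularity for all data (Theorem \ref{Thm:global}) & The $\Q_k$ are dispersive of order $\beta\ge1/2$. Diffusion and damping may vanish. The $h_k$ have at most linear growth.\\
\midrule
At most exponential growth of Sobolev norms (Theorem \ref{Thm:global}) & In addition, $\beta>1/2$ and $h_k=0$.\\
\midrule
Wave breaking with probability close to one (Theorem \ref{Thm:breaking}) & The $\Q_k$ have order less than $3/16$, and $\eps=0$, $\lambda=0$, $h_k=0$.\\
\bottomrule
\end{tabular}
\end{center}

\textbf{Plan of the paper.} Section \ref{sec:main} contains the hypotheses, the theorems and a description of the method. Section \ref{sec:aux} develops a calculus of multilinear forms. Theorem \ref{Thm:global} is proved in Section \ref{sec:global} and Theorem \ref{Thm:breaking} in Section \ref{sec:breaking}.

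\section{Background, main results and remarks}\label{sec:main}

\subsection{Notation and background}

We put $\jb\xi\triangleq(1+\xi^2)^{1/2}$ and $\hh f(\xi)\triangleq\int_\K f(x)\mathrm e^{-\ii x\xi}\d x$. Integrals involving Fourier transforms are taken with respect to $(2\pi)^{-1}$ times Lebesgue measure if $\K=\R$, and $(2\pi)^{-1}$ times counting measure on $\Z$ if $\K=\T$. Thus $\hh{fg}=\hh f*\hh g$ and $\|f\|_{H^s}=\|\jb\xi^s\hh f\|_{L^2}$. Symbols are always defined for real frequencies, and are restricted to integers when $\K=\T$.

Frequency scales $K,L,M,N$ belong to $\{1,2,4,\dots\}$. Fix a smooth even function $\chi$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\psi_1\triangleq\chi$, and $\psi_K\triangleq\chi(\cdot/K)-\chi(2\,\cdot/K)$ for $K\ge2$. We write $P_K$ for the multiplier with symbol $\psi_K$, and $P_{\le L}\triangleq\sum_{K\le L}P_K$, $P_{>L}\triangleq1-P_{\le L}$.

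The non-linearity is $-u\,\pd_xu-F(u)=B(u,u)$, where $B$ is the symmetric bilinear operator
\begin{equation}\label{b}
\hh{B(f,g)}(\zeta)=\int b(\zeta-\omega,\omega)\hh f(\zeta-\omega)\hh g(\omega)\d\omega,\qquad
b(\xi,\omega)\triangleq-\ii(\xi+\omega)\Big(\frac12+\frac{1-\xi\omega/2}{\jb{\xi+\omega}^2}\Big).
\end{equation}
Conservation of energy is the identity $\jb{B(u,u),u}_{H^1}=0$ for $u\in H^2$.

\subsection{Definitions and hypotheses}

\begin{Hypo}{$({\mathbf H}_{\Q})$}\label{HQ}
The first sum in \eqref{SCH} runs over $1\le k\le k_0<\infty$, and $\hh{\Q_kf}=\ii\phi_k\hh f$. The function $\Phi\triangleq(\phi_1,\dots,\phi_{k_0}):\R\to\R^{k_0}$ is smooth and odd. For some $\gamma\ge0$ it satisfies $|\Phi^{(j)}(\xi)|\le C_j\jb\xi^{\gamma-j}$ for all $j\ge0$.
\end{Hypo}

The operators $\Q_k$ are then real and skew-adjoint on every Sobolev space. The next condition says that the noise is \textit{dispersive of order $\beta$}.

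\begin{Hypo}{$({\mathbf H}_{\beta})$}\label{Hb}
We have $|\Phi^{(j)}(\xi)|\le C_j\jb\xi^{\beta-j}$ for all $j\ge2$, and $\liminf_{\xi\to\infty}\xi^{2-\beta}|\phi_1''(\xi)|>0$.
\end{Hypo}

\begin{example}
Let $k_0=1$ and $\kappa\neq0$. Both hypotheses hold for the following symbols:
\begin{itemize}[nosep]
\item $\kappa\xi\jb\xi^{\beta-1}$ with $\beta>0$, $\beta\ne1$, as in \eqref{model};
\item $\kappa\xi\sqrt{\tanh\xi/\xi}$, the dispersion relation of gravity water waves, with $\beta=1/2$;
\item $\kappa\xi\log\jb\xi$ with $\beta=1$, and $\kappa\xi^3$ with $\beta=3$.
\end{itemize}
Adding a transport noise with constant coefficient does not affect Hypothesis \ref{Hb}.
\end{example}

The remaining terms in \eqref{SCH} are optional.

\begin{Hypo}{$({\mathbf H}_{\eps,\lambda,h})$}\label{Hh}
We have $\eps\ge0$, $\theta\in(0,1]$ and $0\le\lambda\in L^1_{\rm loc}([0,\infty))$. For every $r\ge1$, the maps $h_k:[0,\infty)\times H^r\to H^r$, $k\ge1$, are measurable and
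$\sum_k\|h_k(t,u)\|_{H^r}^2\le c_r(1+\|u\|_{H^r}^2)$.
For every $r>3/2$, the map $u\mapsto(h_k(t,u))_k\in\ell^2(H^r)$ is Lipschitz on bounded subsets of $H^r$, uniformly in $t$.
\end{Hypo}

\begin{definition}
A maximal classical solution in $H^s$ is a pair $(u,\tau^*)$, where $\tau^*>0$ is a stopping time and $u$ is an adapted process with paths in $C([0,\tau^*);H^s)$, with two properties. First, \eqref{SCH} holds on $[0,\tau^*)$ in integral form, with $\Q_ku\circ\mathrm dW_k$ read as $\Q_ku\d W_k+\frac12\Q_k^2u\d t$. Second, $\limsup_{t\to\tau^*}\|u(t)\|_{H^s}=\infty$ almost surely on $\{\tau^*<\infty\}$.
\end{definition}

We use the following special case of the local theory in \cite[Theorem 2.1]{APT}.

\begin{theoremA}
Assume Hypotheses \ref{HQ} and \ref{Hh}. Let $s>3/2+\max\{2\gamma,1,2\theta\mathbf 1_{\{\eps>0\}}\}$, and let $u_0$ be an $\F_0$-measurable $H^s$-valued random variable. Then \eqref{SCH} has a unique maximal classical solution $(u,\tau^*)$ in $H^s$. Moreover, $\limsup_{t\to\tau^*}\|u(t)\|_{W^{1,\infty}}=\infty$ almost surely on $\{\tau^*<\infty\}$.
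\end{theoremA}

\subsection{Statements of the main results}\label{sec:statements}

\begin{theorem}\label{Thm:global}
In the setting of Theorem A, assume Hypothesis \ref{Hb} with some $\beta\ge1/2$.
\begin{enumerate}[label={${\bf(\arabic*)}$}]
\item\label{T:global} \textbf{(Global regularity)} $\p(\tau^*=\infty)=1$. If $\eps=0$, $\lambda=0$ and all $h_k$ vanish, then almost surely $\|u(t)\|_{H^1}=\|u_0\|_{H^1}$ for all $t\ge0$.
\item\label{T:growth} \textbf{(Growth of Sobolev norms)} Suppose that $\beta>1/2$, that all $h_k$ vanish and that $u_0$ is deterministic. For every $\sigma\in(1,s]$ there is a constant $C$, depending only on $\Phi$ and $\sigma$, such that
\begin{equation}\label{growth}
\Ex\|u(t)\|_{H^\sigma}^2\le C\exp\big(C(1+\|u_0\|_{H^1})^5\,t\big)\,\|u_0\|_{H^\sigma}^2,\qquad t\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

Pure transport shows that the lower bound on $\phi_1''$ cannot be omitted. Our second result shows that a lower bound on the order is also needed.

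\begin{theorem}\label{Thm:breaking}
Let $\eps=0$, $\lambda=0$ and $h_k=0$, and assume Hypothesis \ref{HQ} with $\gamma<3/16$. For every $\delta\in(0,1)$ there is $u_0\in C_c^\infty(\K)$ such that
\[
\|u_0\|_{H^1}\le\delta\qquad\text{and}\qquad\p(\tau^*\le\delta)\ge1-\delta .
\]
Almost surely on $\{\tau^*<\infty\}$, the solution stays bounded and $\liminf_{t\to\tau^*}\inf_x\pd_xu(t,x)=-\infty$.
\end{theorem}

\subsection{Remarks on the difficulties and the method}

\begin{remark}\label{Rem:difficulty}
The It\^o drift $\frac12\sum_k\Q_k^2u$ looks like a diffusion, but in every Sobolev energy identity it is cancelled exactly by the quadratic variation. The noise acts only on phases. Three interacting frequencies with $\xi_1+\xi_2+\xi_3=0$ decorrelate at the rate $\frac12|\Omega|^2$, where $\Omega=\sum_j\Phi(\xi_j)$. If two of them have size $N$ and the third has size $M\ll N$, then for $\beta<1$ the size of $\Omega$ is only $M^\beta$. The noise therefore recovers no part of the derivative lost in $u\,\pd_xu$, and the problem stays quasilinear.
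\end{remark}

\begin{remark}\label{Rem:method}
Here is the idea of the proof for Theorem \ref{Thm:global}.
\begin{itemize}
\item When the energy is bounded, the interaction above changes $\|u\|_{H^\sigma}^2$ at a relative rate of at most $M^{1/2}$. A cubic corrector of relative size $M^{1/2-2\beta}$, obtained by dividing by $|\Omega|^2$, replaces this term by a martingale.
\item Differentiating the corrector along the non-linearity brings in a new frequency $K$ and gives the rate $M^{1/2-2\beta}K^{1/2}$. For $K\lesssim M$ this is bounded when $\beta\ge1/2$. For $K\gg M$ it is large, but the new interaction is again non-resonant and can be corrected in turn. We are led to forms of arbitrarily high degree, indexed by lacunary chains $M_1\ll M_2\ll\cdots$.
\item To avoid losing a derivative of $u$ we use a commutator at each step, and this costs a derivative of the symbol. We restore it by mollifying the symbol in one variable. The whole hierarchy then reduces to one inequality, \eqref{Z closed} below, which closes by absorption.
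\end{itemize}
Correctors of this kind go back to the perturbed test function method \cite{PSV} and the It\^o--Tanaka trick \cite{FGP}. Multilinear modified energies come from \cite{CKSTT}, and from \cite{HITW} in a quasilinear setting. Infinite normal form iterations appear in \cite{GKO}. The use of smoothing to close an estimate that loses derivatives of the test function is familiar from \cite{BG}. The new ingredient is a class of symbols of unbounded degree that is non-resonant and is preserved by the quasilinear dynamics up to controlled errors (Lemmas \ref{Lem:resonance} and \ref{Lem:splitting}).
\end{remark}

\begin{remark}
The bound \eqref{growth} is uniform in $\eps$, $\theta$ and $\lambda$. It also holds below the Lipschitz threshold. In particular, for $1<\sigma<3/2$ it is uniform along mollifications of peakon--antipeakon data.
\end{remark}

\begin{remark}
We do not determine the critical order: for \eqref{model}, the range $3/16\le\beta<1/2$ remains open. At $\beta=1/2$ our estimate already loses a logarithm. On the other side, the cusps of \cite{KKY} form on the length scale $(T-t)^{5/2}$, which suggests heuristically that they survive noise of any order below $1/5$.
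\end{remark}

\section{Auxiliary results}\label{sec:aux}

In this section and the next, Hypotheses \ref{HQ} and \ref{Hb} hold with $\beta\ge1/2$, and $A\ge2^{10}$ is a dyadic number to be chosen later. Implicit constants depend only on $\Phi$ and, in Section \ref{sec:global}, on $\sigma$. They never depend on $A$ or on the degree of a form.

\begin{definition}
A \textit{type} is a tuple of dyadic numbers $\ty=(N;M_1,\dots,M_n)$, $n\ge0$, such that, with $M_0\triangleq1$ and $M\triangleq M_n$,
\[
M_j\ge AM_{j-1}\quad(1\le j\le n),\qquad N\ge\max\{M,2^8\}.
\]
For $(\xi,\eta)\in\R\times\R^n$ put $S\triangleq\eta_1+\dots+\eta_n$ and $\xi'\triangleq-\xi-S$. Define
\begin{align*}
\Delta(\ty)&\triangleq\big\{N/16\le|\xi|,|\xi'|\le2N,\ \ M_j/2\le|\eta_j|\le2M_j\text{ for }1\le j\le n\big\},\\
\Delta^*(\ty)&\triangleq\big\{N/32\le|\xi|,|\xi'|\le4N,\ \ M_j/2\le|\eta_j|\le2M_j\text{ for }1\le j\le n\big\}.
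\end{align*}
The \textit{scaled derivatives} of the type are $D_0\triangleq N\pd_\xi$ and $D_j\triangleq M_j\pd_{\eta_j}$. For a complex symbol $m(\xi,\eta)$ we set
\[
\|m\|_r\triangleq\max_{|\alpha|\le r}\sup|D^\alpha m|,\qquad
\TT_m(u)\triangleq\int m(\xi,\eta)\,\hh u(\xi')\,\hh u(\xi)\prod_{j=1}^n\hh u(\eta_j)\d\xi\d\eta .
\]
\end{definition}

We write $\TT_m'$ and $\TT_m''$ for derivatives in $u$. Note that $|S|\le3M$ on $\Delta^*(\ty)$. The forms will be measured by the tails of the energy:
\[
\EE_L(f)\triangleq\big\|\jb\xi\hh f\,\big\|_{L^2(|\xi|\ge L/2^8)},\qquad
\Pi_\ty(u)\triangleq N^{-2}\EE_N(u)^2\prod_{j=1}^n6M_j^{-1/2}\EE_{M_j}(u).
\]

\begin{lemma}\label{Lem:basic}
If $m$ is bounded and supported in $\Delta^*(\ty)$, then $|\TT_m(u)|\lesssim\|m\|_0\Pi_\ty(u)$. The analogous bound holds with different functions in the $n+2$ slots.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in $\xi$ gives
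\begin{equation}\label{Young}
\int|f_{-1}(\xi')f_0(\xi)|\prod_{j=1}^n|f_j(\eta_j)|\d\xi\d\eta\le\|f_{-1}\|_{L^2}\|f_0\|_{L^2}\prod_{j=1}^n\|f_j\|_{L^1}.
\end{equation}
Since $\{|\xi|\le4L\}$ has measure at most $2L$, we also have
\begin{equation}\label{Bern}
\|\hh f\|_{L^2(|\xi|\ge L/64)}\le64L^{-1}\EE_L(f),\qquad
\|\hh f\|_{L^1(L/4\le|\xi|\le4L)}\le6L^{-1/2}\EE_L(f).
\end{equation}
The two displays imply the lemma.
\end{proof}

The noise acts on $\TT_m$ through the resonance function
\[
\Omega(\xi,\eta)\triangleq\Phi(\xi')+\Phi(\xi)+\sum_{j=1}^n\Phi(\eta_j).
\]
Indeed, expanding the square gives
\begin{equation}\label{generator}
\frac12\sum_k\Big(\TT_m'(u)[\Q_k^2u]+\TT_m''(u)[\Q_ku,\Q_ku]\Big)=-\frac12\TT_{|\Omega|^2m}(u).
\end{equation}

\begin{lemma}[Non-resonance]\label{Lem:resonance}
There is $A_0=A_0(\Phi)$ such that, if $A\ge A_0$ and $\ty$ is a type with $n\ge1$, then $\Omega\neq0$ on $\Delta^*(\ty)$ and
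\[
\big|D^\alpha|\Omega|^{-2}\big|\lesssim M^{-2\beta}\quad\text{on }\Delta^*(\ty),\qquad|\alpha|\le3 .
\]
\end{lemma}

\begin{proof}
Let $\rho\triangleq M\int_0^N(M+y)^{\beta-2}\d y$. Restricting the integral to $[0,M]$ and to $[N/2,N]$ shows that $\rho\gtrsim M^\beta+MN^{\beta-1}$. By the chain rule it suffices to prove that, on $\Delta^*(\ty)$,
\[
|\Omega|\gtrsim\rho\qquad\text{and}\qquad|D^\alpha\Omega|\lesssim\rho\quad(1\le|\alpha|\le3).
\]
The $n+2$ frequencies sum to zero. Hence $\Omega$ is unchanged if $\Phi$ is replaced by the odd function $\Psi(\omega)\triangleq\Phi(\omega)-\Phi'(M)\omega$, which satisfies
$|\Psi'(\omega)|\lesssim\big|\int_M^{|\omega|}\jb t^{\beta-2}\d t\big|$.
Since $\beta\ge1/2$, we have $\jb t^{\beta-2}\lesssim M^{\beta-1/2}t^{-3/2}$ for $0<t\le3M$. Together with Hypothesis \ref{Hb}, these bounds give
\begin{align}
|\omega|^k|\Psi^{(k)}(\omega)|&\lesssim M^{\beta-1/2}|\omega|^{1/2},&&|\omega|\le3M,\quad0\le k\le3,\label{Psi low}\\
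MN^{k-1}|\Psi^{(k)}(\omega)|&\lesssim\rho,&&N/32\le|\omega|\le4N,\quad1\le k\le3.\label{Psi high}
\end{align}

\textit{Derivatives.} If $D^\alpha$ contains a derivative in $\eta$, or if $N\le2^8M$, then $|D^\alpha\Omega|\lesssim\rho$ by \eqref{Psi low} and \eqref{Psi high}. In the remaining case $|S|\le N/64$, and the mean value theorem yields
\[
|D_0^k\Omega|=N^k\big|\Phi^{(k)}(\xi)-\Phi^{(k)}(\xi+S)\big|\lesssim MN^{\beta-1}\lesssim\rho,\qquad1\le k\le3 .
\]

\textit{Lower bound.} By lacunarity, $|S-\eta_n|\le3M/A$ and $\sum_{j<n}M_j^{1/2}\lesssim(M/A)^{1/2}$. Thus $|S|\ge M/4$, and \eqref{Psi low} gives $|\sum_j\Psi(\eta_j)-\Psi(S)|\lesssim A^{-1/2}M^\beta$. It follows that
\[
\Omega=\Phi(\xi')+\Phi(\xi)+\Phi(S)+O(A^{-1/2}\rho).
\]
The numbers $\xi',\xi,S$ sum to zero. Their moduli are therefore $x_1\le x_2<x_1+x_2$, where $M/32\le x_1\le3M$ and $x_2\ge N/64$, and
\[
|\phi_1(\xi')+\phi_1(\xi)+\phi_1(S)|=\Big|\int_0^{x_1}\!\!\int_0^{x_2}\phi_1''(x+y)\d y\d x\Big| .
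\]
Choose $t_*$ such that $\phi_1''$ has constant sign and $|\phi_1''(t)|\gtrsim t^{\beta-2}$ on $[t_*,\infty)$. The region $x+y\le t_*$ contributes $O(1)$, which is $O(A^{-1/2}\rho)$ because $\rho\gtrsim A^{1/2}$. If $A\ge64t_*$, the rest contributes at least a constant times
\[
\int_{x_1/2}^{x_1}\int_0^{N/64}(x+y)^{\beta-2}\d y\d x\gtrsim\rho .
\]
For large $A$ the errors are absorbed, and $|\Omega|\gtrsim\rho$.
\end{proof}

We next record two properties of the symbol $b$.

\begin{lemma}\label{Lem:b}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Write $b(\xi,\omega)=-\frac\ii2\xi+b_0(\xi,\omega)$. If $|\omega|\le|\xi|/2$, then $|\pd_\xi^k\pd_\omega^lb_0|\lesssim\jb\xi^{-k}\jb\omega^{1-l}$ for $k+l\le2$.
\item If $L\ge2^8$ and $v=P_{>L/2^8}u$, then $|\hh{B(v,v)}(\zeta)|\lesssim L^{-1}\EE_L(u)^2$ for $L/32\le|\zeta|\le4L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{b}, since $\jb{\xi+\omega}$ is comparable to $\jb\xi$. In part (2), both input frequencies have modulus at least $L/2^8$. Hence $|b(\xi,\omega)|\lesssim L^{-1}\jb\xi\jb\omega$, and we conclude by the Cauchy--Schwarz inequality.
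\end{proof}

The last lemma is the central one. Up to a controlled remainder, the non-linearity lengthens a chain by one element, and it costs one derivative of the symbol in the variable $\xi$ alone.

\begin{lemma}[Action of the non-linearity]\label{Lem:splitting}
Let $\ty=(N;M_1,\dots,M_n)$ be a type with $n\ge0$, and let $p$ be smooth and supported in $\Delta^*(\ty)$. For $AM<K\le N'$ and $N'\ge N/64$, there are smooth symbols $p_{N',K}$ supported in $\Delta(\ty')$, where $\ty'=(N';M_1,\dots,M_n,K)$, such that for $u\in H^2$,
\[
\TT_p'(u)[B(u,u)]=\sum_{N',K}\TT_{p_{N',K}}(u)+\mathcal R(u).
\]
With the norm of $p_{N',K}$ taken in the type $\ty'$, we have
\begin{align}
\|p_{N',K}\|_2&\lesssim K(N'/N)^2\big(\|p\|_2+\|D_0p\|_2\big),\label{new symbol}\\
|\mathcal R(u)|&\lesssim(n+1)(AM)^{1/2}\|u\|_{H^1}\|p\|_1\Pi_\ty(u).\label{remainder}
\end{align}
\end{lemma}

\begin{proof}
Replacing $p$ by $\frac12(p(\xi,\eta)+p(\xi',\eta))$ does not change $\TT_p$. It preserves the support condition, and it multiplies the norms above by at most an absolute constant because $M_j\le N$. So we assume that
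\begin{equation}\label{sym}
p(\xi,\eta)=p(-\xi-S,\eta).
\end{equation}
Label the frequencies in the slots by $\zeta=(\zeta_{-1},\zeta_0,\dots,\zeta_n)=(\xi',\xi,\eta)$, and their scales by $L_{-1}=L_0=N$ and $L_j=M_j$. In slot $i$ put $\ell_i\triangleq\min\{L_i/2^8,AM\}$ and write
\begin{equation}\label{split}
B(u,u)=2\sum_{K\le\ell_i}B(u,P_Ku)+B(P_{>\ell_i}u,P_{>\ell_i}u)-B(P_{\le\ell_i}u,P_{\le\ell_i}u).
\end{equation}
The last term has frequencies at most $L_i/64$ and does not contribute.

\textbf{Step 1: transport by low frequencies.} Fix $K\le AM$. The term $B(u,P_Ku)$ occurs in the slots $J\triangleq\{i:L_i\ge2^8K\}$. If $J$ is non-empty, it contains $-1$ and $0$. Regard $p$ as a function of $\zeta$ independent of $\zeta_{-1}$, and let $\mathbf e_i$ be the coordinate vectors. The sum of these contributions is the integral of
\[
2\sum_{i\in J}p(\zeta+\omega\mathbf e_i)\,b(\zeta_i,\omega)\cdot\psi_K(\omega)\hh u(\omega)\prod_{i=-1}^n\hh u(\zeta_i)
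\qquad\text{over}\qquad\Big\{\omega+\sum_{i=-1}^n\zeta_i=0\Big\}.
\]
Wherever one of the summands is non-zero, we have $N/64\le|\zeta_{-1}|,|\zeta_0|\le5N$ and $M_j/4\le|\zeta_j|\le4M_j$. In particular $|\omega|\le|\zeta_i|/2$ for $i\in J$, so that $b(\zeta_i,\omega)=-\frac\ii2\zeta_i+O(K)$ by Lemma \ref{Lem:b}. The leading parts cancel:
\[
\sum_{i\in J}\zeta_i\,p(\zeta+\omega\mathbf e_i)
=\sum_{i\in J}\zeta_i\big[p(\zeta+\omega\mathbf e_i)-p(\zeta)\big]-p(\zeta)\Big(\omega+\sum_{i\notin J}\zeta_i\Big).
\]
Each difference is at most $2KL_i^{-1}\|p\|_1$, and $\sum_{i\notin J}|\zeta_i|\lesssim K$ by lacunarity. The symbol is therefore $O((n+1)K\|p\|_1)$.

We apply \eqref{Young}, with $\omega$ as an additional $L^1$ variable, together with \eqref{Bern} and $\|\psi_K\hh u\|_{L^1}\lesssim K^{-1/2}\|u\|_{H^1}$. The contribution is $O\big((n+1)K^{1/2}\|u\|_{H^1}\|p\|_1\Pi_\ty(u)\big)$. Its sum over $K\le AM$ obeys \eqref{remainder}.

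\textbf{Step 2: high frequencies in a slot with $L_i\le2^8AM$.} Here $\ell_i=L/2^8$ with $L=L_i$. By Lemma \ref{Lem:b}, on the frequency range of the slot, the Fourier transform of the second term in \eqref{split} has $L^1$ norm $O(\EE_L(u)^2)$ and $L^2$ norm $O(L^{-1/2}\EE_L(u)^2)$. These bounds exceed those in \eqref{Bern} by a factor $O(L^{1/2}\EE_L(u))$, which is $O((AM)^{1/2}\|u\|_{H^1})$. By \eqref{Young}, the sum of these at most $n+2$ contributions obeys \eqref{remainder}.

This covers all slots $i\ge1$. If $N\le2^8AM$ it covers every slot, and we take $p_{N',K}=0$.

\textbf{Step 3: the new symbols.} Suppose that $N>2^8AM$, and put $v\triangleq P_{>AM}u$. It remains to insert $B(v,v)$ in the slots $-1$ and $0$. By \eqref{sym} the two contributions are equal. Also $\hh u=\hh v$ on $\{|\xi|\ge N/32\}$. After symmetrisation in the three factors $\hh v$, the sum of the two contributions is
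\[
\int_{\xi_1+\xi_2+\xi_3+S=0}\mu\ \hh v(\xi_1)\hh v(\xi_2)\hh v(\xi_3)\prod_{j=1}^n\hh u(\eta_j),
\]
where
\[
\mu\triangleq\tfrac23\big[p(\xi_1,\eta)b(\xi_2,\xi_3)+p(\xi_2,\eta)b(\xi_1,\xi_3)+p(\xi_3,\eta)b(\xi_1,\xi_2)\big].
\]
Insert $v=\sum_{K>AM}P_Ku$ in each factor, and use the symmetry of $\mu$ to order the three scales as $N'\ge L\ge K$. We obtain $\sum\TT_{p_{N',K}}(u)$ with
\[
p_{N',K}\triangleq\mu\,\psi_{N'}(\xi_1)\psi_K(\xi_3)\sum_{K\le L\le N'}c_{N',L,K}\,\psi_L(\xi_2),\qquad c_{N',L,K}\in\{1,3,6\}.
\]
Here $\xi_1$, $\xi_2$ and $\xi_3$ play the roles of $\xi$, $\xi'$ and $\eta_{n+1}$ in the type $\ty'$.

A non-zero term requires $N'/2\le|\xi_1|\le4L+3M\le5L$. Hence $L\ge N'/8$, and $p_{N',K}$ is supported in $\Delta(\ty')$. It also requires $|\xi_i|\ge N/32$ for some $i$, so $N'\ge N/64$. The cut-offs that remain have bounded scaled derivatives. It is therefore enough to bound $\mu$, and its scaled derivatives of type $\ty'$ up to order two, on the support of $p_{N',K}$.

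\textit{The case $K>N/2^8$.} We estimate the three terms of $\mu$ separately. On the support of $p(\xi_i,\eta)$ we have $N'\le64N$ if $i\in\{1,2\}$, and $K\le8N$ if $i=3$. In either case the scaled derivatives of $\xi_i$ and $S$ are $O(N)$. Hence those of $p(\xi_i,\eta)$ are $O(\|p\|_2)$. The other two frequencies have sum $-\xi_i-S$, whose modulus is comparable to $N$. Their product is $O(N'^2)$, together with its scaled derivatives. By \eqref{b}, the factor $b$ and its scaled derivatives are $O(N'^2/N)$. This is $O(K(N'/N)^2)$, as required.

\textit{The case $K\le N/2^8$.} Now $p(\xi_3,\eta)=0$ and $N'$ is comparable to $N$. One of $|\xi_1|,|\xi_2|$ is at least $N/32$, so both are at least $N/64\ge2|\xi_3|$. By \eqref{sym}, $p(\xi_2,\eta)=p(\xi_1+\xi_3,\eta)$. Using $\xi_1+\xi_2=-\xi_3-S$, we find
\[
\tfrac32\mu=p(\xi_1,\eta)\Big[\tfrac\ii2(\xi_3+S)+b_0(\xi_1,\xi_3)+b_0(\xi_2,\xi_3)\Big]
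+\xi_3\,\frac{b(\xi_1,\xi_3)}N\int_0^1(D_0p)(\xi_1+t\xi_3,\eta)\d t .
\]
By Lemma \ref{Lem:b}, the square bracket and the factor $\xi_3b(\xi_1,\xi_3)/N$ are $O(K)$, together with their scaled derivatives. This proves \eqref{new symbol}.

Finally, \eqref{new symbol}, Lemma \ref{Lem:basic} and $\EE_L(u)\lesssim L^{-1}\|u\|_{H^2}$ show that the series $\sum\TT_{p_{N',K}}(u)$ converges absolutely, and uniformly on bounded subsets of $H^2$.
\end{proof}

\section{Global regularity under dispersive noise}\label{sec:global}

Let $(u,\tau^*)$ be as in Theorem \ref{Thm:global}. We abbreviate $h_k=h_k(t,u(t))$ and write $\Ex_G[\,\cdot\,]\triangleq\Ex[\mathbf 1_G\,\cdot\,]$. The theorem will follow from an estimate in which the Lipschitz norm of $u$ does not appear.

\begin{proposition}\label{Prop}
Let $\sigma\in(1,s]$, $R\ge1$, $\Gamma\ge3$, $t_0\ge0$ and $G\in\F_{t_0}$. Let $\tau$ be a bounded stopping time. Suppose that on $G$ we have $t_0\le\tau<\tau^*$ and
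\[
\|u(t)\|_{H^1}\le R,\qquad\sum_k\|h_k\|_{H^1}^2\le R^2,\qquad\|u(t)\|_{H^s}\le\Gamma,\qquad t\in[t_0,\tau].
\]
Put $\mathcal L\triangleq1$ if $\beta>1/2$, and $\mathcal L\triangleq\log\Gamma$ if $\beta=1/2$. Then, with $C=C(\Phi,\sigma)$,
\begin{equation}\label{apriori}
\Ex_G\|u(\tau)\|_{H^\sigma}^2\le C\,\Ex_G\|u(t_0)\|_{H^\sigma}^2+CR^5\mathcal L\ \Ex_G\int_{t_0}^\tau\Big(\|u\|_{H^\sigma}^2+\sum_k\|h_k\|_{H^\sigma}^2\Big)\d t .
\end{equation}
\end{proposition}

We prove the proposition in Steps 1 and 2. Denote the three expectations in \eqref{apriori}, from left to right, by $X$, $X_0$ and $Y$. They are finite. Put also
\[
\mathcal D\triangleq\Ex_G\int_{t_0}^\tau\big(\eps\|\Lambda^\theta u\|_{H^\sigma}^2+\lambda(t)\|u\|_{H^\sigma}^2\big)\d t,\qquad
I[m]\triangleq\Ex_G\int_{t_0}^\tau\TT_m(u)\d t .
\]
A form with bounded, compactly supported symbol is a continuous polynomial on $L^2$, so It\^o's formula applies to it. On $G$, the resulting stochastic integrals have bounded integrands on $[t_0,\tau]$. They therefore vanish under $\Ex_G$.

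\subsection{Step 1: reduction to multilinear forms}

Let $a_N(f)\triangleq N^{2\sigma-2}\EE_N(f)^2$. Since $\sigma>1$,
\begin{equation}\label{sum aN}
\sum_Na_N(f)\lesssim\|f\|_{H^\sigma}^2,\qquad\sum_NN^{2\theta}a_N(f)\lesssim\|\Lambda^\theta f\|_{H^\sigma}^2,\qquad\sum_{N\le64N'}(N/N')^{2\sigma-2}\lesssim1 .
\end{equation}
To a type with $n\ge1$ we assign the weight
\[
w(\ty)\triangleq N^{2\sigma}M\prod_{j=1}^{n-1}\frac{M_j^{1/2}}{12R}.
\]
On $[t_0,\tau]$ we have $\EE_{M_j}(u)\le R$. Since $s>2$, we also have $\EE_M(u)\lesssim R\nu_M$ with $\nu_M\triangleq\min\{1,\Gamma/M\}$. Hence
\begin{equation}\label{wPi}
w(\ty)\Pi_\ty(u)\lesssim2^{-n}RM^{1/2}\nu_M\,a_N(u).
\end{equation}
The factor $2^{-n}$ will absorb all polynomial losses in $n$.

For $A\le M\le N$, define
\[
z(N,M)\triangleq\sup w(\ty)\,|I[m]|,\qquad Z\triangleq\sum_{A\le M\le N}z(N,M).
\]
The supremum is taken over all $n\ge1$, all types $\ty=(N;M_1,\dots,M_n)$ with $M_n=M$, and all smooth $m$ supported in $\Delta(\ty)$ with $\|m\|_2\le1$. Lemma \ref{Lem:basic} and \eqref{wPi} give $Z\lesssim RY\sum_MM^{1/2}\nu_M$, so $Z$ is finite. We also set
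\[
Z_N\triangleq\sum_{N'\ge N/64}(N/N')^{2\sigma-2}\sum_{A\le K\le N'}z(N',K).
\]
By \eqref{sum aN}, $\sum_NZ_N\lesssim Z$.

We apply It\^o's formula to $\TT_{\psi_N}(u)=\int\psi_N|\hh u|^2\d\xi$. Here $n=0$ and $\Omega=0$, so the operators $\Q_k$ drop out:
\begin{multline}\label{dyadic energy}
\Ex_G\TT_{\psi_N}(u(\tau))+2\,\Ex_G\int_{t_0}^\tau\big(\eps\TT_{\psi_N}(\Lambda^\theta u)+\lambda\TT_{\psi_N}(u)\big)\d t\\
=\Ex_G\TT_{\psi_N}(u(t_0))+\Ex_G\int_{t_0}^\tau\Big(\TT_{\psi_N}'(u)[B(u,u)]+\sum_k\TT_{\psi_N}(h_k)\Big)\d t .
\end{multline}
For $N<2^8$, \eqref{b} gives $|\TT_{\psi_N}'(u)[B(u,u)]|\lesssim\|u\|_{H^1}^3\le R\|u\|^2_{H^\sigma}$. For $N\ge2^8$ we use Lemma \ref{Lem:splitting} with $n=0$ and $p=\psi_N$. The type $(N';K)$ has weight $N'^{2\sigma}K$, and so
\[
N^{2\sigma}\Big|\Ex_G\int_{t_0}^\tau\TT_{\psi_N}'(u)[B(u,u)]\d t\Big|\lesssim Z_N+RA^{1/2}\,\Ex_G\int_{t_0}^\tau a_N(u)\d t .
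\]
The sum $\sum_NN^{2\sigma}\TT_{\psi_N}(f)$ is comparable to $\|f\|_{H^\sigma}^2$. Multiplying \eqref{dyadic energy} by $N^{2\sigma}$ and summing, we obtain
\begin{equation}\label{X by Z}
X+\mathcal D\le C_1\big(X_0+RA^{1/2}Y+Z\big),\qquad C_1=C_1(\Phi,\sigma).
\end{equation}
In particular, $\mathcal D$ is finite.

\subsection{Step 2: closing the hierarchy}

Assume that $A\ge A_0$, and let $\ty$ and $m$ be as in the definition of $z(N,M)$.

\textit{Mollification of the symbol.} Fix a smooth even probability density $\varrho$ supported in $[-1/32,1/32]$. Put
\[
\delta\triangleq M^{-1/3},\qquad m_\delta(\xi,\eta)\triangleq\int_\R m(\xi-\delta Ny,\eta)\varrho(y)\d y .
\]
Then $m_\delta$ is supported in $\Delta^*(\ty)$, $\|m_\delta\|_2\le1$ and $\|D_0m_\delta\|_2\lesssim\delta^{-1}$. Since $\varrho$ is even, $\|m-m_\delta\|_0\le\delta^2$. By Lemma \ref{Lem:basic} and \eqref{wPi},
\begin{equation}\label{mollify}
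w(\ty)|I[m-m_\delta]|\lesssim RM^{-1/6}\,\Ex_G\int_{t_0}^\tau a_N(u)\d t .
\end{equation}

\textit{The corrector.} Let $p\triangleq2m_\delta/|\Omega|^2$. By Lemma \ref{Lem:resonance}, $p$ is smooth, it is supported in $\Delta^*(\ty)$, and
\begin{equation}\label{p bounds}
\|p\|_2\lesssim M^{-2\beta}\le M^{-1},\qquad\|D_0p\|_2\lesssim M^{-2\beta}\delta^{-1}\le M^{-2/3}.
\end{equation}
By \eqref{generator}, the operators $\Q_k$ contribute exactly $-\TT_{m_\delta}(u)$ to the drift of $\TT_p(u)$. It\^o's formula therefore gives $I[m_\delta]=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&\triangleq\Ex_G\big[\TT_p(u(t_0))-\TT_p(u(\tau))\big],&
I_2&\triangleq-\Ex_G\int_{t_0}^\tau\TT_p'(u)[\eps\Lambda^{2\theta}u+\lambda u]\d t,\\
I_3&\triangleq\frac12\,\Ex_G\int_{t_0}^\tau\sum_k\TT_p''(u)[h_k,h_k]\d t,&
I_4&\triangleq\Ex_G\int_{t_0}^\tau\TT_p'(u)[B(u,u)]\d t .
\end{align*}

The integrand in $I_2$ is a form whose symbol is $O\big((n+2)(\eps N^{2\theta}+\lambda)|p|\big)$. The integrand in $I_3$ consists of at most $(n+2)^2$ terms, in each of which two slots carry $h_k$. We sum these over $k$ by the Cauchy--Schwarz inequality, using $\sum_k\EE_{M_j}(h_k)^2\le R^2$. From Lemma \ref{Lem:basic}, \eqref{p bounds} and the computation behind \eqref{wPi}, we get
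\begin{align}
w(\ty)|I_1|&\lesssim RM^{-1/2}\,\Ex_G\big[a_N(u(t_0))+a_N(u(\tau))\big],\label{I1}\\
w(\ty)|I_2|&\lesssim RM^{-1/2}\,\Ex_G\int_{t_0}^\tau(\eps N^{2\theta}+\lambda)a_N(u)\d t,\\
w(\ty)|I_3|&\lesssim RM^{-1/2}\,\Ex_G\int_{t_0}^\tau\Big(a_N(u)+\sum_ka_N(h_k)\Big)\d t .
\end{align}

For $I_4$ we use Lemma \ref{Lem:splitting}. If $\ty'=(N';M_1,\dots,M_n,K)$, then
\[
\frac{w(\ty)}{w(\ty')}=\Big(\frac N{N'}\Big)^{2\sigma}\,\frac{12RM^{1/2}}K .
\]
By the definition of $z(N',K)$, together with \eqref{new symbol} and \eqref{p bounds},
\[
w(\ty)|I[p_{N',K}]|\le\frac{w(\ty)}{w(\ty')}\,\|p_{N',K}\|_2\,z(N',K)\lesssim RM^{-1/6}\Big(\frac N{N'}\Big)^{2\sigma-2}z(N',K).
\]
The remainder is estimated by \eqref{remainder}, \eqref{wPi} and \eqref{p bounds}. It involves only $\|p\|_1$, so it suffers no loss from the mollification. We arrive at
\begin{equation}\label{I4}
w(\ty)|I_4|\lesssim RM^{-1/6}Z_N+R^2A^{1/2}M^{1-2\beta}\nu_M\,\Ex_G\int_{t_0}^\tau a_N(u)\d t .
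\end{equation}

\textit{Summation.} The right-hand sides of \eqref{mollify} and \eqref{I1}--\eqref{I4} depend on $\ty$ and $m$ only through $N$ and $M$. Their sum therefore bounds $z(N,M)$. We sum over $A\le M\le N$, using \eqref{sum aN} and
\[
\sum_{M\ge A}M^{-1/6}\lesssim A^{-1/6},\qquad\sum_MM^{1-2\beta}\nu_M\lesssim\mathcal L .
\]
This gives, with $C_2=C_2(\Phi,\sigma)$,
\begin{equation}\label{Z closed}
Z\le C_2RA^{-1/6}\big(X_0+X+\mathcal D+Z\big)+C_2R^2A^{1/2}\mathcal L\,Y .
\end{equation}
Now let $A$ be the smallest dyadic number with $A\ge\max\{2^{10},A_0\}$ and $C_2(1+C_1)RA^{-1/6}\le1/2$. Then $A\lesssim R^6$. We insert \eqref{X by Z} into \eqref{Z closed}. Since $Z$ is finite, it can be absorbed, and $Z\lesssim X_0+R^5\mathcal LY$. A second use of \eqref{X by Z} yields \eqref{apriori}. This proves Proposition \ref{Prop}.\qed

\subsection{Step 3: concluding the proof for Theorem \ref{Thm:global}}

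\begin{proof}[Proof for \ref{T:global} in Theorem \ref{Thm:global}]
Neither $B$ nor the $\Q_k$ contribute to the energy balance. On $[0,\tau^*)$,
\begin{equation}\label{H1}
\mathrm d\|u\|_{H^1}^2+2\big(\eps\|\Lambda^\theta u\|_{H^1}^2+\lambda\|u\|_{H^1}^2\big)\d t=\sum_k\|h_k\|_{H^1}^2\d t+2\sum_k\jb{h_k,u}_{H^1}\d\widetilde W_k .
\end{equation}
This gives the conservation statement. It also shows that $\mathrm e^{-c_1t}(1+\|u\|_{H^1}^2)$ is a positive local supermartingale on $[0,\tau^*)$. By the maximal inequality, applied conditionally on $\F_0$,
\begin{equation}\label{H1 finite}
\sup_{t<\tau^*}\|u(t)\|_{H^1}<\infty\quad\text{almost surely on }\{\tau^*<\infty\}.
\end{equation}

Fix $t_0\ge0$ and integers $r\ge1$, $\Gamma_0\ge3$. For $\Gamma>\Gamma_0$, put
\begin{align*}
G&\triangleq\big\{t_0<\tau^*,\ \|u(t_0)\|_{H^1}<r,\ \|u(t_0)\|_{H^s}\le\Gamma_0\big\},\\
\tau_\Gamma&\triangleq\inf\big\{t\in[t_0,\tau^*):\ \|u(t)\|_{H^1}\ge r\ \text{ or }\ \|u(t)\|_{H^s}\ge\Gamma\big\}.
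\end{align*}
For every $t\ge t_0$, Proposition \ref{Prop} applies with $\tau=t\wedge\tau_\Gamma$, $\sigma=s$ and $R=(1+c_1)^{1/2}(1+r)$. By the linear growth of the $h_k$, the function $f(t)\triangleq\Ex_G[1+\|u(t\wedge\tau_\Gamma)\|_{H^s}^2]$ satisfies
\[
f(t)\le C\Gamma_0^2+C_*\log\Gamma\int_{t_0}^tf(t')\d t' .
\]
The constant $C_*$ depends on $r$, but not on $t_0$, $\Gamma_0$ or $\Gamma$. With $T_r\triangleq1/C_*$, Gr\"onwall's inequality gives $f(t_0+T_r)\le C\Gamma_0^2\,\Gamma$.

Consider the event
\[
G\cap\Big\{\tau^*\le t_0+T_r,\ \sup_{t<\tau^*}\|u(t)\|_{H^1}<r\Big\}.
\]
On it we have $\tau_\Gamma\le t_0+T_r$ and $\|u(\tau_\Gamma)\|_{H^s}=\Gamma$. Its probability is therefore at most $C\Gamma_0^2/\Gamma$. The event does not depend on $\Gamma$, so it is null. By \eqref{H1 finite}, the countably many such events, indexed by $r$, $\Gamma_0$ and $t_0\in\{0,T_r,2T_r,\dots\}$, cover $\{\tau^*<\infty\}$ up to a null set. Hence $\p(\tau^*<\infty)=0$.
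\end{proof}

\begin{proof}[Proof for \ref{T:growth} in Theorem \ref{Thm:global}]
By \eqref{H1}, $\|u(t)\|_{H^1}\le R\triangleq1+\|u_0\|_{H^1}$ for all $t$. Let $\tau_\Gamma$ be the first time at which $\|u\|_{H^s}$ reaches $\Gamma$, where $\Gamma>3+\|u_0\|_{H^s}$. We apply Proposition \ref{Prop} on the whole probability space, with $t_0=0$, $\tau=t\wedge\tau_\Gamma$ and $\mathcal L=1$. Gr\"onwall's inequality gives
\[
\Ex\|u(t\wedge\tau_\Gamma)\|_{H^\sigma}^2\le C\mathrm e^{CR^5t}\|u_0\|_{H^\sigma}^2 .
\]
Letting $\Gamma\to\infty$ and using Fatou's lemma, we obtain \eqref{growth}.
\end{proof}

\section{Wave breaking under noise of low order}\label{sec:breaking}

A non-local noise has no characteristics along which the slope could be followed. We work instead with the steepest negative slope, as in the deterministic argument of \cite{CE}, and use its convexity as a function of $u$.

\begin{proof}[Proof for Theorem \ref{Thm:breaking}]
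Since $\gamma<3/16$, we can fix an even integer $p\ge4$ and a number $a\in(0,1/2)$ such that
\begin{equation}\label{exponents}
\frac{1+\mu}a<3,\qquad\text{where}\quad\mu\triangleq\frac83\Big(\gamma+\frac1p\Big).
\end{equation}
Let $J\triangleq2/\delta$. Take $0\ne f\in C_c^\infty((-1,1))$ with $\|f\|_{H^1}\le\delta$. For large $L$ put $u_0(x)\triangleq L^{-1/2}f(Lx)$, extended periodically if $\K=\T$. Let $(u,\tau^*)$ be the maximal solution in $H^4$. By \eqref{H1}, $\|u(t)\|_{H^1}\le\delta$, so $u$ is bounded. In this proof, constants may depend on $\Phi$, $p$, $a$ and $J$, but not on $L$.

\textbf{Step 1: the quantities to be controlled.} Put $q\triangleq-\pd_xu$ and
\[
\Theta(t)\triangleq\sup_xq(t,x)\ge0,\qquad
y(t)\triangleq\Theta(0)\exp\Big(a\int_0^t\Theta\d t'\Big),\qquad
z(t)\triangleq\Theta(0)\exp\Big(\frac12\int_0^t\Theta\d t'\Big).
\]
We have $\Theta(0)=L^{1/2}\max(-f')$. For large $L$, therefore, $\Theta(0)\ge1$, $\|q(0)\|_{L^p}\le\Theta(0)$ and $\|u_0\|_{H^3}\le\Theta(0)^5$. In particular $y\le z\le y^{1/(2a)}$.

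The momentum $\mathfrak m\triangleq u-\pd_x^2u$ solves
$\mathrm d\mathfrak m+(u\,\pd_x\mathfrak m+2\mathfrak m\,\pd_xu)\d t=\sum_k\Q_k\mathfrak m\circ\mathrm dW_k$.
The noise drops out of $\|\mathfrak m\|_{H^1}=\|u\|_{H^3}$. Integrating by parts and using $\pd_x^2u=u-\mathfrak m$, we find
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_{H^3}^2=\int_\K q\,\big(\mathfrak m^2+5(\pd_x\mathfrak m)^2\big)\d x\le5\Theta\|u\|_{H^3}^2 .
\]
Consequently,
\begin{equation}\label{H3}
\|u(t)\|_{H^3}\le z(t)^5,\qquad t<\tau^* .
\end{equation}
By the blow-up criterion in Theorem A, $\Theta$ is then unbounded on $\{\tau^*<\infty\}$. This is the last assertion of the theorem.

Differentiating \eqref{SCH} in $x$ gives
\begin{equation}\label{q eq}
\mathrm dq=\Big(-u\,\pd_xq+\frac12q^2+g\Big)\d t+\sum_k\Q_kq\d W_k,\qquad
g\triangleq(1-\pd_x^2)^{-1}\Big(u^2+\frac{q^2}2\Big)-u^2+\frac12\sum_k\Q_k^2q .
\end{equation}
Define
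\[
U\triangleq z^{-p}\|q\|_{L^p}^p,\qquad V\triangleq y/\Theta,\qquad\tau_J\triangleq\inf\{t<\tau^*:U(t)+V(t)\ge J\}.
\]
Then $U(0)+V(0)\le2<J$. Let $\tau$ be the minimum of $\tau_J$, a large number $\Gamma$, and the first time at which $\|u\|_{H^4}$ reaches $\Gamma$. On $[0,\tau]$ we have $\|q\|_{L^p}\lesssim z$ and $\Theta\ge y/J$.

For $j\in\{1,2\}$ and $r\in\{p,\infty\}$, Bernstein's inequalities and \eqref{H3} give
\[
\|P_N\Q_k^jq\|_{L^r}\lesssim N^{j\gamma}\min\big\{N^{1/p}z,\ N^{-3/2}z^5\big\}.
\]
We use the first bound for $N\le z^{8/3}$ and the second for larger $N$. The first two terms of $g$ are bounded in $L^r$ by the energy. Thus, on $[0,\tau]$,
\begin{equation}\label{errors}
\|\Q_kq\|_{L^r}\lesssim z^{1+\mu},\qquad\|g\|_{L^r}\lesssim z^{1+2\mu},\qquad r\in\{p,\infty\}.
\end{equation}

\textbf{Step 2: the drifts of $U$ and $V$.} In It\^o's formula for $\int q^p\d x$, the terms $-u\,\pd_xq+\frac12q^2$ contribute
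$(\frac p2-1)\int q^{p+1}\d x\le\frac p2\Theta\int q^p\d x$.
This is cancelled by the derivative of $z^{-p}$. The other terms are estimated by H\"older's inequality and \eqref{errors}, which gives
\begin{equation}\label{U drift}
\Ex U(\tau)\le U(0)+C\,\Ex\int_0^\tau z^{2\mu}\d t .
\end{equation}

For $V$, approximate $\Theta$ by $\Theta_r\triangleq\|q_+\|_{L^r}$ with $4\le r<\infty$. As a function of $q\in H^1$, $\Theta_r$ is convex, it is $C^2$ where it is positive, and it is $1$-Lipschitz for the $L^r$ norm. On $[0,\tau]$, $q$ is bounded in $H^3$ and $\Theta\ge1/J$. Hence $\Theta_r$ is bounded above and away from zero, uniformly in $r$. In It\^o's formula for $1/\Theta_r$, the term containing the second derivative of $\Theta_r$ is non-positive. By \eqref{q eq}, the drift of $1/\Theta_r$ is therefore at most
\[
-\Big(\frac12-\frac1r\Big)\frac1{\Theta_r}\,\frac{\int q_+^{r+1}\d x}{\int q_+^r\d x}+\frac{\|g\|_{L^r}}{\Theta_r^2}+\frac{\sum_k\|\Q_kq\|_{L^r}^2}{\Theta_r^3}.
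\]
As $r\to\infty$, both $\Theta_r$ and the quotient of integrals converge boundedly to $\Theta$. We apply the product rule to $y/\Theta_r$, using $y'=a\Theta y$, take expectations, and let $r\to\infty$. With \eqref{errors} and $\Theta\ge y/J$, this gives
\begin{equation}\label{V drift}
\Ex V(\tau)\le V(0)+\Ex\int_0^\tau\Big(-\Big(\frac12-a\Big)y+Cy^{-2}z^{2+2\mu}\Big)\d t .
\end{equation}

\textbf{Step 3: conclusion.} We have
\[
z^{2\mu}\le y^{-2}z^{2+2\mu}\le y^{\frac{1+\mu}a-2},
\]
and the last exponent is less than $1$ by \eqref{exponents}. Since $y\ge\Theta(0)$, the negative term in \eqref{V drift} dominates the errors in both \eqref{U drift} and \eqref{V drift} once $L$ is large. Then $\Ex[U(\tau)+V(\tau)]\le2$. Letting $\Gamma\to\infty$, we obtain $\p(\tau_J<\tau^*)\le2/J=\delta$.

Outside this event, $y'=a\Theta y\ge ay^2/J$ on all of $[0,\tau^*)$. As $y$ is finite on this interval, $\tau^*\le J/(a\Theta(0))$. For large $L$ this is at most $\delta$.
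\end{proof}

\end{document}
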